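\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cscr}{\mathcal C}
\newcommand{\Dscr}{\mathcal D}
\newcommand{\Kscr}{\mathcal K}
\newcommand{\Nscr}{\mathcal N}
\newcommand{\Oscr}{\mathcal O}
\newcommand{\Sscr}{\mathcal S}
\newcommand{\Uscr}{\mathcal U}
\newcommand{\Wscr}{\mathcal W}
\newcommand{\WF}{\mathcal{WF}}
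\newcommand{\Laz}{\mathrm L}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\title[New HMS symmetries and relations]{New HMS symmetries and relations for toric boundary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a semi-projective toric Calabi--Yau stack, $\Kscr_A$ its stringy K\"ahler moduli space and $D$ the fiber of its mirror. \v{S}penko and Van den Bergh constructed an action of $\pi_1(\Kscr_A)$ on the wrapped Fukaya category of $D$, and hence on $D^b(\coh(\partial X))$. We extend it to the fundamental group of a larger space, which parametrizes Laurent polynomials with smooth coefficients. This yields new autoequivalences as well as new relations. In particular, in every dimension $\ge 4$ there are smooth varieties $X$ for which the kernel of the original action contains a free group of infinite rank. We also prove the conjecture of \v{S}penko and Van den Bergh that the Lazarev map of a nondegenerate hypersurface in a torus is an isomorphism, and we identify the action on the Grothendieck group without assuming that $X$ is a scheme.
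\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let\footnote{Several results hold more generally. The precise hypotheses are listed at the end of the introduction.} $A\subset\ZZ^{k-1}\times\{1\}$ be the vertex set of a regular triangulation of a $(k-1)$-dimensional lattice polytope $Q$, and let $X$ be the associated toric DM-stack, with toric boundary $\partial X$. Thus $X$ is a projective crepant resolution of the affine toric variety given by the cone over $Q$. Its mirror is a Laurent polynomial $f=\sum_{a\in A}\alpha_ax^a$ on $\TT=(\CC^*)^k$. The coefficients vary in the \emph{stringy K\"ahler moduli space} (SKMS)
\[
\Kscr_A=(\CC^A-V(A))/\TT,
\]
where $V(A)$ is the zero set of the principal $A$-determinant. Put $D=f^{-1}(1)$ and let $P$ be the Newton polytope of $f-1$.

The main theorem of \v{S}penko and Van den Bergh \cite[Theorems 1.1, 1.2]{SVdB} says that $\pi_1(\Kscr_A)$ acts by parallel transport on the wrapped Fukaya category $\WF(D)$. By homological mirror symmetry (HMS) \cite{GS1,Zhou} it then acts on $D^b(\coh(\partial X))$. When $X$ is a scheme they also identify the action on the Grothendieck group with the Gauss--Manin monodromy \cite[Theorem 1.4]{SVdB}.

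In this paper we allow the coefficients $\alpha_a$ to be smooth functions on the toric variety of $P$, subject to an open condition. This defines an \emph{enlarged SKMS} $\Kscr_P^\infty$, which depends on $A$ only through $P$, together with a map $\Kscr_A\to\Kscr_P^\infty$.

\begin{theorem}[Theorem \ref{th:action}]\label{th:1}
The actions of $\pi_1(\Kscr_A)$ on $\WF(D)$ and on $D^b(\coh(\partial X))$ are obtained by restriction from actions of $\pi_1(\Kscr^\infty_P)$.
\end{theorem}

We determine the induced action on the Grothendieck group, for all $X$.

\begin{theorem}[Theorem \ref{th:K0}, Corollary \ref{cor:GKZ}]\label{th:2}
There is a $\pi_1(\Kscr_P^\infty)$-equivariant isomorphism $H^{k-1}(D,\ZZ)\cong K_0(\coh(\partial X))$. It is compatible with an isomorphism $H^k(\TT,D,\ZZ)\cong K_0(X)$.
\end{theorem}

\begin{remark}
The restriction to schemes in \cite{SVdB} comes from two conjectures, which are verified there in that case using \cite{HH}. The first says that twisted complexes over $\WF(D)$ are idempotent complete, and the second that the Lazarev map is bijective \cite[Conjectures 11.3, 11.5]{SVdB}. We prove the second in full, and the first in the form needed for HMS. The Floer theoretic approach to toric HMS has since been extended to stacks in \cite{BHH}. Our argument is microlocal and does not use it.
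\end{remark}

Theorem \ref{th:2} lets us show that the larger group really gives more symmetries.

\begin{theorem}[Theorem \ref{th:new}]\label{th:3}
There is a $4$-dimensional stack $X$, with $A$ the set of all lattice points of $Q$, such that some element of $\pi_1(\Kscr_P^\infty)$ acts on $D^b(\coh(\partial X))$ by an autoequivalence outside the group generated by $\pi_1(\Kscr_A)$ and the shift.
\end{theorem}

The larger group also satisfies more relations. It is natural to hope that the action of $\pi_1(\Kscr_A)$ is faithful when $X$ is a scheme, since the analogous braid group actions in \cite{ST,IUU,DS,HW} are. This is true for surfaces (Proposition \ref{prop:surface}), but not in general.

\begin{theorem}[Theorem \ref{th:kernel}]\label{th:4}
For every $k\ge4$ there are infinitely many smooth varieties $X$ of dimension $k$ for which the kernel of the action of $\pi_1(\Kscr_A)$ on $\WF(D)$, and hence on $D^b(\coh(\partial X))$, contains a free group of infinite rank.
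\end{theorem}

One expects $\pi_1(\Kscr_A)$ to act on $D^b(\coh(X))$ as well, see e.g.\ \cite[Conjecture 1.2]{BHH}. We do not construct such an action here, but we show that it cannot remove the kernel.

\begin{corollary}[Corollary \ref{cor:lift}]
For $X$ as in Theorem \ref{th:4}, no action of $\pi_1(\Kscr_A)$ on $D^b(\coh(X))$ which is compatible with pushforward from $\partial X$ is faithful.
\end{corollary}

Theorems \ref{th:3} and \ref{th:4} have a common source. Suppose that a degenerate Laurent polynomial has several singular points, possibly at infinity. Inside $\Kscr_A$ their smoothings may be tied to each other, whereas inside $\Kscr_P^\infty$ they are independent (Theorem \ref{th:local}). In the first example five nodes always appear simultaneously. In the second, three singular points impose only two conditions on the coefficients.

\begin{remark}
The condition defining $\Kscr_P^\infty$ is Donaldson's inequality $|\bar\partial f|<|\partial f|$ \cite{Don}, imposed also at infinity. Special nonconstant coefficients occur in the tropical localization of \cite{Abo}. A different enlargement of the SKMS, by a space of Legendrian stops, is proposed in \cite{BHH} and studied there for surfaces. The idea that meridians of disjoint degenerations should be made to commute appears, for branch curves, in \cite{ADKY}. Kernels of homological and topological monodromy of discriminant complements are studied in \cite{CT,Sal}.
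\end{remark}

\subsection*{Comment on assumptions}
In the body of the paper $A\subset\ZZ^k$ is any finite set with $|A|>1$, $P=\conv(A)$ and $D=f^{-1}(0)$. The setting above is recovered in \S\ref{sec:gor}.
\begin{itemize}
\item The action on $\WF(D)$ and the bijectivity of the Lazarev map: any $A$.
\item Idempotent completeness: $0\in P$ and complex coefficients. We do not prove \cite[Conjecture 11.3]{SVdB} over $\ZZ$, or when $0\notin P$.
\item The statements about $X$ in Theorems \ref{th:1} and \ref{th:2}: any regular star-shaped triangulation.
\item For schemes, we do not know whether the action is always faithful in dimension $3$. This is the only dimension left undecided.
\end{itemize}

\section{$P$-notions}
\subsection{Constant coefficients}\label{sec:const}
Let $A\subset \ZZ^k$ be finite with $|A|>1$. Put $P=\conv(A)$ and $\bar A=P\cap\ZZ^k$. On $\TT$ we write $x_j=e^{\rho_j+i\eta_j}$, and we fix a positive definite quadratic form $\psi(\rho)$ as K\"ahler potential. The metric $g$ is translation invariant. The Liouville form and vector field are
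\[
\theta=\sum_j(\partial_{\rho_j}\psi)\,d\eta_j,\qquad Z=\operatorname{grad}\psi=\sum_j\rho_j\partial_{\rho_j},\qquad |Z|^2=2\psi .
\]
For $\alpha\in\CC^A$ and a face $F$ of $P$ (possibly $P$ itself) let $f_\alpha^F=\sum_{a\in A\cap F}\alpha_ax^a$. We call a point of $\TT$ a \emph{singular point} of $f^F_\alpha$ if $f^F_\alpha$ and $df^F_\alpha$ both vanish there. Then $V(A)$ is the set of $\alpha$ for which some $f_\alpha^F$ has a singular point, and $\pi_1(\Kscr_A)$ is the quotient of $\pi_1(\CC^A-V(A))$ by the image of $\pi_1(\TT)$ \cite[\S3.1]{SVdB}.

\subsection{Smooth coefficients}
Let $\PP$ be the projective space with coordinates indexed by $kP\cap\ZZ^k$ and let $\phi:\TT\to\PP$ be the monomial map. The closure $Y$ of its image is the normal toric variety of $P$ \cite[\S\S2.2, 2.3]{CLS}. We write $Y_F$ for the orbit corresponding to a face $F$. The map $x\mapsto[x^a]_{a\in\bar A}$ induces a morphism $Y\to\PP(\CC^{\bar A})$. It sends the image of $x$ under the projection $\TT\to Y_F$ to the point with coordinates $x^a$ for $a\in F$ and $0$ for $a\notin F$. Let
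\[
\hat Y=\{(y,z)\in Y\times\CC^{\bar A}\mid \|z\|=1,\ [z]\text{ is the image of }y\}.
\]
This is a circle bundle over $Y$, so it is compact. For $x\in\TT$ put $n(x)=\|(x^a)_a\|$ and $\hat x=(\phi(x),(x^a)_a/n(x))\in\hat Y$.

Let $\Cscr$ be the Fr\'echet space $C^\infty(\PP,\CC^{\bar A})$. It contains $\CC^A$ as a space of constant maps. For $\alpha\in\Cscr$ we put
\[
f_\alpha(x)=\sum_{a\in\bar A}\alpha_a(\phi(x))\,x^a,\qquad D_\alpha=f_\alpha^{-1}(0).
\]
Let $\xi_j$ be the holomorphic vector field on $\PP$ induced by $x_j\partial_{x_j}$ via the $\TT$-action. On $\hat Y$ we define
\begin{align*}
s_\alpha(y,z)&=\sum_a\alpha_a(y)z_a,\\
s'_\alpha(y,z)&=\sum_{j,a}(a_j\alpha_a+\xi_j\alpha_a)(y)\,z_a\,\frac{dx_j}{x_j},\\
s''_\alpha(y,z)&=\sum_{j,a}(\bar\xi_j\alpha_a)(y)\,z_a\,\frac{d\bar x_j}{\bar x_j}.
\end{align*}
These are continuous in $(\alpha,y,z)$. The last two take values in invariant forms on $\TT$, so they have well defined norms. By construction
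\begin{equation}\label{eq:jet}
(f_\alpha,\partial f_\alpha,\bar\partial f_\alpha)(x)=n(x)\,(s_\alpha,s'_\alpha,s''_\alpha)(\hat x).
\end{equation}

\begin{definition}
$\Sing(\alpha)\subset Y$ is the set of $y$ above which $s_\alpha=0$ and $|s'_\alpha|\le|s''_\alpha|$. We put $\Uscr_P=\{\alpha\in\Cscr\mid\Sing(\alpha)=\emptyset\}$.
\end{definition}

\begin{lemma}\label{lem:sing}
\begin{enumerate}
\item If $K\subset Y$ is closed then $\{\alpha\mid \Sing(\alpha)\cap K=\emptyset\}$ is open in $\Cscr$. In particular $\Uscr_P$ is open.
\item If $\alpha=\beta$ on an open set $U\subset\PP$ then $\Sing(\alpha)\cap U=\Sing(\beta)\cap U$.
\item If $\alpha\in\CC^A$ then $\Sing(\alpha)\cap Y_F$ is the image of the set of singular points of $f_\alpha^F$. In particular $\Uscr_P\cap\CC^A=\CC^A-V(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conditions defining $\Sing$ are closed in $\Cscr\times\hat Y$, and $\hat Y$ is compact. This gives (1), and (2) is clear. For constant $\alpha$ we have $s''_\alpha=0$. Above the image of $x$ in $Y_F$, the pair $(s_\alpha,s'_\alpha)$ is a nonzero multiple of $(f_\alpha^F,df_\alpha^F)(x)$. This gives (3).
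\end{proof}

The torus acts on $\Cscr$ by $(t\alpha)_a(y)=t^a\alpha_a(ty)$, so that $f_{t\alpha}(x)=f_\alpha(tx)$ and $\Sing(t\alpha)=t^{-1}\Sing(\alpha)$.

\begin{definition}
The \emph{enlarged SKMS} is the topological stack $\Kscr_P^\infty=\Uscr_P/\TT$.
\end{definition}

We only use its fundamental group, which is the quotient of $\pi_1(\Uscr_P)$ by the image of $\pi_1(\TT)$. Base points are always taken in the connected space $\CC^A-V(A)$. There are homomorphisms $\pi_1(\Kscr_A)\to\pi_1(\Kscr_{\bar A})\to\pi_1(\Kscr^\infty_P)$.

\subsection{The Gorenstein case}\label{sec:gor}
In the setting of the introduction we apply the above to $\hat A=A\cup\{0\}$, so that $P=\conv(Q\cup\{0\})$. We identify $\alpha\in\CC^A$ with the element of $\CC^{\hat A}$ which has constant term $-1$. Denoting the last coordinate by $w$, the corresponding Laurent polynomial is $wg_\alpha-1$, where $g_\alpha$ depends only on the other coordinates.

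On a face of $P$ containing $0$ there are no singular points, since the derivative along $w\partial_w$ equals $1$ on the zero set. So $\Sing(\alpha)$ consists of the singular points of the $g_\alpha^F$, for $F$ a face of $Q$. In particular we obtain a map $\Kscr_A\to\Kscr_P^\infty$.

\section{Some families of symplectic hypersurfaces in tori}
A Liouville domain in a complete exact symplectic manifold is \emph{generating} if its forward Liouville flow covers the manifold. The following result extends \cite[Theorem 6.1]{SVdB}.

\begin{theorem}\label{th:family}
Let $(\alpha_b)_{b\in B}$ be a smooth family in $\Uscr_P$, with $B$ a compact manifold (corners allowed). Then the $(D_{\alpha_b},\theta)$ form a family of Liouville manifolds. For $C\gg0$ the sets $D_{\alpha_b}\cap\{\psi\le C\}$ form a family of generating Liouville domains. If all $\alpha_b$ lie in $\CC^{\bar A}$ then $\psi$ may also depend smoothly on $b$.
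\end{theorem}
\begin{proof}
We drop the subscript $\alpha_b$. On the compact set $\{s=0\}\subset B\times\hat Y$ we have $|s''|<|s'|$. Hence there are $r<1$ and $c>0$ such that on this set
\begin{equation}\label{eq:bounds}
|s''|\le r|s'|,\qquad |s'|\ge c .
\end{equation}
By \eqref{eq:jet} and Lemma \ref{lem:linear} below, the $D_{\alpha_b}$ form a smooth family of symplectic submanifolds. The Liouville vector field $Z_1$ of $D_{\alpha_b}$ is the symplectic projection of $Z$. The same lemma gives
\[
|Z_1\psi|\le\frac{4\psi}{1-r},\qquad Z_1\psi=g(Z,Z_1)\ge|Z|^2-\frac{|\partial f(Z)|^2}{(1-r^2)|\partial f|^2}.
\]
Since $\psi$ is proper, the first inequality shows that $Z_1$ is complete. By the second one and Lemma \ref{lem:angle} below, there is $C>0$, independent of $b$, such that $Z_1\psi\ge\psi$ wherever $\psi\ge C$. So $D_{\alpha_b}\cap\{\psi\le C\}$ is a Liouville domain, and every point enters it under the backward flow.

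If the coefficients are constant then $s''=0$, and the argument is unchanged when $\psi$ varies in a compact family.
\end{proof}

We have used two lemmas. The first one is linear algebra.

\begin{lemma}[{\cite{Don}, \cite[\S\S A.2--A.5]{SVdB}}]\label{lem:linear}
Let $V$ be a Hermitian vector space. Let $\ell=\ell'+\ell'':V\to\CC$, with $\ell'\ne0$ linear, $\ell''$ antilinear and $|\ell''|\le r|\ell'|$ for some $r<1$. Then $\ell$ is surjective and $\ker\ell$ is symplectic. The symplectic projection $Z_1$ of $Z\in V$ on $\ker\ell$ satisfies
\[
|Z_1|\le\frac{2|Z|}{1-r},\qquad g(Z,Z_1)=|Z|^2-\frac{|\ell'(Z)|^2-|\ell''(Z)|^2}{|\ell'|^2-|\ell''|^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:angle}
On $D_{\alpha_b}$ the ratio $|\partial f(Z)|/(|\partial f|\,|Z|)$ tends to $0$ as $\psi\to\infty$, uniformly in $b$.
\end{lemma}
\begin{proof}
Otherwise there are $b_l\in B$ and $x_l\in D_{\alpha_{b_l}}$, with $\psi(x_l)\to\infty$, along which the ratio is bounded away from $0$. Passing to a subsequence we may assume that $b_l\to b$, $\hat x_l\to(y,z)$ and $\rho(x_l)/|Z(x_l)|\to u\in\RR^k$. Put $\alpha=\alpha_b$. We have $s_\alpha(y,z)=0$. By \eqref{eq:jet} and \eqref{eq:bounds}, the number
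\begin{equation}\label{eq:limit}
s'_\alpha(y,z)\Bigl(\sum_ju_j\partial_{\rho_j}\Bigr)=\sum_a\langle a,u\rangle\alpha_a(y)z_a+\sum_a(\xi_u\alpha_a)(y)z_a
\end{equation}
is nonzero, where $\xi_u=\sum_ju_j\xi_j$.

If $z_a$ and $z_{a'}$ are nonzero then $\langle a-a',\rho(x_l)\rangle$ is bounded, so $\langle a-a',u\rangle=0$. Thus $\langle-,u\rangle$ is constant on the support of $z$. The first sum in \eqref{eq:limit} is therefore a multiple of $s_\alpha(y,z)=0$. In the same way $\langle-,u\rangle$ is constant on the support of the homogeneous coordinates of $y$, which means that $\xi_u$ vanishes at $y$. So the second sum is zero as well, a contradiction.
\end{proof}

\section{HMS action of the fundamental group of the enlarged SKMS}
\subsection{The action}
We give $D_\alpha$ the trivial background class and the \emph{natural grading} \cite[\S8.1]{SVdB}. This grading is obtained from the invariant holomorphic volume form of $\TT$ and the trivialization $df_\alpha$ of the normal bundle, so it is defined in families. Then $\WF(D_\alpha)$ is an object of $\Ho_\ZZ(A_\infty)$, the homotopy category of $\ZZ$-linear, $\ZZ$-graded $A_\infty$-categories.

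We recall parallel transport from \cite[Theorems 4.9, 4.17, Proposition 4.32, Corollaries 4.34, 4.35]{SVdB}. A family of graded Liouville manifolds over $[0,1]$, with a family of generating Liouville domains, can be trivialized by graded exact symplectomorphisms. The resulting isomorphism in $\Ho_\ZZ(A_\infty)$ between the wrapped Fukaya categories of the end points does not depend on the trivialization. It is compatible with concatenation, and invariant under homotopies of such families with fixed ends.

\begin{theorem}\label{th:action}
Let $\alpha\in\CC^A-V(A)$. Parallel transport defines an action of $\pi_1(\Kscr_P^\infty,\alpha)$ on $\WF(D_\alpha)$ in $\Ho_\ZZ(A_\infty)$. Its restriction to $\pi_1(\Kscr_A,\alpha)$ is the action of \cite[Theorem 9.1]{SVdB}.
\end{theorem}
\begin{proof}
Since $\Uscr_P$ is open in a locally convex space, loops and homotopies in it may be taken to be smooth. By Theorem \ref{th:family} parallel transport applies to them. So $\pi_1(\Uscr_P,\alpha)$ acts, and for loops in $\CC^A$ this is the construction of loc.\ cit.

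As there, the image of $\pi_1(\TT)$ acts trivially. Indeed let $\gamma$ be a loop in $(S^1)^k$ based at $1$. Translation by $\gamma(t)^{-1}$ preserves $\theta$ and the volume form, and it carries $f_\alpha$ to $f_{\gamma(t)\alpha}$. It is therefore a graded exact trivialization of $(D_{\gamma(t)\alpha})_t$, and at $t=1$ it is the identity with its trivial graded lift.
\end{proof}

Together with the HMS equivalence recalled in \S\ref{sec:HMS}, this proves Theorem \ref{th:1}.

\subsection{Separating singular points}
\begin{theorem}\label{th:local}
Let $\alpha^0\in\CC^A$. Let $U_1,\dots,U_m\subset\PP$ be open sets with disjoint closures, whose union contains $\Sing(\alpha^0)$. For a neighbourhood $B$ of $\alpha^0$ in $\CC^A$ put
\[
B_i=\{\beta\in B\mid\Sing(\beta)\cap U_i=\emptyset\}.
\]
If $B$ is small enough then $B-V(A)=\bigcap_iB_i$, and there is a smooth map
\[
\iota:B_1\times\dots\times B_m\to\Uscr_P
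\]
such that $\iota(\beta,\dots,\beta)=\beta$ and $\iota(\beta_1,\dots,\beta_m)=\beta_i$ on $U_i$. In particular $\pi_1(B-V(A))\to\pi_1(\Kscr^\infty_P)$ factors through $\prod_i\pi_1(B_i)$.
\end{theorem}
\begin{proof}
Choose a smooth partition of unity $(\chi_i)_i$ on $\PP$ with $\chi_i=1$ on $U_i$. Define a linear map $\iota:(\CC^A)^m\to\Cscr$ by $\iota(\beta_1,\dots,\beta_m)=\sum_i\chi_i\beta_i$. It sends $(\alpha^0,\dots,\alpha^0)$ to $\alpha^0$, which has no singular point in the closed set $K=Y-\bigcup_iU_i$. By Lemma \ref{lem:sing}(1), if $B$ is small then no element of $\iota(B^m)$ has a singular point in $K$. By Lemma \ref{lem:sing}(2), the singular points of $\iota(\beta_1,\dots,\beta_m)$ in $U_i$ are those of $\beta_i$. All claims follow.
\end{proof}

\section{Singular cohomology and the Grothendieck group}
For an $A_\infty$-category we write $\Tw(-)$ for the pretriangulated closure and $\Dscr(-)$ for the idempotent completion of the latter. The natural grading comes from a complex volume form, so a graded conical Lagrangian $K\subset D_\alpha$ is oriented and has a class $c(K)\in H^{k-1}(D_\alpha,\ZZ)$. Lazarev \cite[Theorem 1.4]{Laz} proved that for a Weinstein manifold the rule $c(K)\mapsto[K]$ defines a surjective homomorphism from the middle cohomology to the Grothendieck group of twisted complexes. See also \cite[Theorem 11.1]{SVdB}. In this section we prove the following.

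\begin{theorem}\label{th:K0}
Let $\alpha\in\CC^A-V(A)$.
\begin{enumerate}
\item The Lazarev map
\[
\Laz:H^{k-1}(D_\alpha,\ZZ)\to K_0(\Tw(\WF(D_\alpha)_\CC))
\]
is well defined, bijective and $\pi_1(\Kscr_P^\infty)$-equivariant. The same holds for $\WF(D_\alpha)$ with integer coefficients.
\item If $0\in P$ then $\Tw(\WF(D_\alpha)_\CC)$ is idempotent complete.
\end{enumerate}
\end{theorem}

\subsection{Reminder on HMS}\label{sec:HMS}
Until \S\ref{sec:proof} we assume that $\dim P=k$, that $0\in A$, and that $A$ is the vertex set of a regular \emph{star-shaped} triangulation of $P$. This means that the simplices not containing $0$ lie in $\partial P$. The cones over these simplices form a stacky fan $\Sigma$ with convex support. Let $X$ be its toric stack, $T\subset X$ the open orbit and $\overline O_\sigma$ the orbit closure corresponding to $\sigma\in\Sigma$. Put $v=k!\vol(P)$ and $D=D_\alpha$.

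Let $S=\RR^k/\ZZ^k$. Let $\sigma^\perp\subset S$ be the subgroup on which the stacky generators of $\sigma$ take integer values, and let $\sigma^\circ$ be the relative interior of $\sigma$. Put
\[
\Lambda=\coprod_{\tau\in\Sigma}\tau^\perp\times\tau^\circ\subset T^*S,\qquad
\Lambda^\sigma=\coprod_{\tau\supset\sigma}\tau^\perp\times\tau^\circ,\qquad
\Lambda^\partial=\Lambda-S.
\]
The sets $\Lambda^\sigma$ and $\Lambda^\partial$ are open in $\Lambda$. Let $\Sscr_\sigma$ and $\Sscr_\partial$ be the categories of (unbounded) microlocal sheaves on them, with complex coefficients. These are compactly generated. The restriction functors have left adjoints, called \emph{corestrictions}, which preserve compact objects. The microstalk at a smooth point is corepresented by a compact object, called a \emph{skyscraper}. By adjunction, corestrictions send skyscrapers to skyscrapers.

We use the following facts.
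\begin{enumerate}
\item[(H1)] As a graded Liouville manifold, $D$ is isomorphic to a Morse--Bott Weinstein manifold with skeleton $\Lambda^\partial/\RR_{>0}$. For each $\sigma\ne0$ there is a critical manifold $\sigma^\perp\times\{\mathrm{pt}\}$, and its generic points have properly embedded cocore disks \cite{Zhou}, \cite[Theorems 7.2, 9.2, C.1, Lemma C.13, and their proofs]{SVdB}. The cocores generate $\Tw(\WF(D))$, for any grading \cite[Theorem 1.13]{GPS2}.
\item[(H2)] There are equivalences $\Dscr(\WF(D)_\CC)^{\mathrm{op}}\cong\Sscr_\partial^c$ and $\Dscr(\WF(\TT,D)_\CC)^{\mathrm{op}}\cong\Sscr_0^c$, where $\WF(\TT,D)$ is the partially wrapped category of \cite[\S11.3]{SVdB}. They send cocores, respectively generic cotangent fibers, to skyscrapers. The natural functor $\WF(D)\to\WF(\TT,D)$ corresponds to corestriction \cite[Theorems 1.1, 1.4 and \S1.3]{GPS3}.
\item[(H3)] $\Sscr_\sigma$ is the category of sheaves on $\sigma^\perp$ with microsupport in the skeleton of the quotient fan $\Sigma/\sigma$. Here $\sigma^\perp\times\sigma^\circ$ corresponds to the zero section. There are equivalences $\Sscr_\sigma^c\cong D^b(\coh(\overline O_\sigma))$ and $\Sscr_\partial^c\cong D^b(\coh(\partial X))$ under which corestrictions become pushforwards. See \cite{Kuw} and \cite[\S7, in particular the proof of Theorem 7.4.1]{GS1}; cf.\ \cite[Theorem 5.3]{GS2}.
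\item[(H4)] The groups $H^{k-1}(D,\ZZ)$ and $H^k(\TT,D,\ZZ)$ are free, of ranks $v+k-1$ and $v$ \cite[Proposition B.1]{SVdB}. There is an exact sequence
\begin{equation}\label{eq:ses}
0\to X(T)\xrightarrow{\partial}K_0(\coh(\partial X))\xrightarrow{i_*}K_0(X)\xrightarrow{\rk}\ZZ\to0.
\end{equation}
The multiplicities of $\partial(\mu)$ along the boundary divisors are the orders of vanishing of the character $\mu$ \cite[Theorem 10.1]{SVdB}.
\end{enumerate}
Combining (H2), (H3) and Grothendieck duality gives the HMS equivalence
\[
\Dscr(\WF(D)_\CC)\cong D^b(\coh(\partial X)).
\]

\subsection{Generation by cocores}
\begin{proposition}\label{prop:cocores}
The group $K_0(\Dscr(\WF(D)_\CC))$ is generated by classes of cocores.
\end{proposition}
\begin{proof}
A coherent sheaf on $\partial X$ has a finite filtration whose quotients are pushed forward from the $\overline O_\sigma$, $\sigma\neq0$. So by (H3), $K_0(\Sscr^c_\partial)$ is generated by the images of the $K_0(\Sscr_\sigma^c)$, $\sigma\ne0$. Now apply Lemma \ref{lem:step} below, by descending induction on $\dim\sigma$. By (H1) the points in that lemma may be chosen to have cocores, and by (H2) these cocores correspond to the skyscrapers.
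\end{proof}

\begin{lemma}\label{lem:step}
Let $\sigma\in\Sigma$. In each component of $\sigma^\perp\times\sigma^\circ$ choose a smooth point of $\Lambda$. Then $K_0(\Sscr^c_\sigma)$ is generated by the skyscrapers at these points, together with the images of the $K_0(\Sscr_\tau^c)$ for $\tau\supsetneq\sigma$.
\end{lemma}
\begin{proof}
Let $\Nscr\subset\Sscr_\sigma^c$ be the thick subcategory generated by the images of these $\Sscr^c_\tau$. There is an exact sequence
\[
K_0(\Nscr)\to K_0(\Sscr_\sigma^c)\to K_0(\Sscr_\sigma^c/\Nscr)\to0.
\]
We treat the left term on the coherent side and the right term on the microlocal side.

By (H3), $\Nscr$ consists of the complexes on $\overline O_\sigma$ with cohomology supported on $\bigcup_{\tau\supsetneq\sigma}\overline O_\tau$. A coherent sheaf with such support is annihilated by a product of ideals of the $\overline O_\tau$. So it has a finite filtration by sheaves pushed forward from them. Hence $K_0(\Nscr)$ is generated by the images of the $K_0(\Sscr_\tau^c)$.

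The right orthogonal $\Nscr^\perp\subset\Sscr_\sigma$ consists of the objects which restrict to zero on all $\Lambda^\tau$, $\tau\supsetneq\sigma$. These are the objects supported on $\sigma^\perp\times\sigma^\circ$. By (H3) they are the locally constant complexes on $\sigma^\perp$. Thus $\Nscr^\perp$ is a product of derived categories of Laurent polynomial rings, one for each component of $\sigma^\perp$.

The left adjoint of the inclusion $\Nscr^\perp\subset\Sscr_\sigma$ induces a functor $\Sscr_\sigma^c/\Nscr\to(\Nscr^\perp)^c$. It is an equivalence up to direct summands \cite[Theorem 2.1]{Nee}, and so it is injective on $K_0$ \cite[Corollary 2.3]{Tho}. It sends a chosen skyscraper to the object corepresenting a stalk, up to shift. That object is the free module of rank one over the corresponding Laurent polynomial ring. Since $K_0(\CC[\ZZ^n])=\ZZ$, these modules generate $K_0((\Nscr^\perp)^c)$. Therefore the chosen skyscrapers generate $K_0(\Sscr_\sigma^c/\Nscr)$.
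\end{proof}

\subsection{The Euler pairing}
We write $\chi(E,F)$ for the Euler characteristic of $\RHom(E,F)$. It is defined when $E$ is perfect with proper support and $F$ is bounded coherent. The next lemma is a standard shelling argument. Compare the duality in \cite{BH}.

\begin{lemma}\label{lem:euler}
The functionals $\chi(E,-)$, for $E\in D^b(\coh(X))$ with proper support, span a subspace of $\Hom(K_0(X),\QQ)$ of dimension at least $v$.
\end{lemma}
\begin{proof}
Choose a generic $u$ in the interior of $|\Sigma|$. For a maximal cone $\sigma$ write $u=\sum u_aa$ in terms of its stacky generators. Let $\sigma^\pm$ be the face spanned by the $a$ with $\pm u_a>0$. A linear form which is nonnegative on $|\Sigma|$ and vanishes on $\sigma^+$ is nonpositive at $u$, so it is zero. Hence $\sigma^+$ is not in the boundary of $|\Sigma|$, and $\overline O_{\sigma^+}$ is proper.

By regularity there is a strictly convex piecewise linear function $\nu=\max_\sigma\ell_\sigma$ on $|\Sigma|$, where $\ell_\sigma$ is linear and agrees with $\nu$ on $\sigma$. Suppose that $\overline O_{\sigma^+}$ meets $\overline O_{\tau^-}$. Then some maximal cone $\kappa$ contains both $\sigma^+$ and $\tau^-$. We get
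\[
(\ell_\sigma-\ell_\kappa)(u)=\sum_{a\in\sigma^-}u_a\,(\nu-\ell_\kappa)(a)\le0,
\]
with equality only if $\kappa=\sigma$. Likewise $(\ell_\tau-\ell_\kappa)(u)\ge0$, with equality only if $\kappa=\tau$. So either $\sigma=\tau$ or $\ell_\sigma(u)<\ell_\tau(u)$.

The substacks $\overline O_{\sigma^+}$ and $\overline O_{\sigma^-}$ meet transversally in the fixed point $BG_\sigma$. The finite group $G_\sigma$ acts faithfully on the tangent space there. So its characters are generated by the fibers of the line bundles of the boundary divisors, and each character $\mu$ extends to a line bundle $L_{\sigma,\mu}$ on $X$. The matrix
\[
\chi\bigl(L_{\sigma,\mu}\otimes\Oscr_{\overline O_{\sigma^+}},\,L_{\tau,\mu'}\otimes\Oscr_{\overline O_{\tau^-}}\bigr)
\]
is block triangular, and its diagonal blocks are permutation matrices up to sign. Its size is $\sum_\sigma|G_\sigma|=v$.
\end{proof}

\subsection{Proof of Theorem \ref{th:K0}}\label{sec:proof}
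\subsubsection{The case $0\in P$, $\dim P=k$}\label{sec:step1}
The space $\CC^{\bar A}-V(\bar A)$ is connected, so the graded Liouville manifold $D$ depends only on $P$. We may therefore take $A$ to consist of $0$ and the vertices of $P$. Give $0$ height $0$, and give the other points generic heights close to $1$. The resulting regular triangulation refines the subdivision of $P$ into pyramids with apex $0$, so it is star-shaped (cf.\ \cite[\S2.5]{GS1}). It thus suffices to argue in the setting of \S\ref{sec:HMS}.

A dense triangulated subcategory is determined by the image of its Grothendieck group \cite[Theorem 2.1]{Tho}. So (2) follows from Proposition \ref{prop:cocores}.

By (H1) the map $\Laz$ is defined and surjective. By (2) its target is $K_0(\coh(\partial X))$, which has rank at least $v+k-1$ by \eqref{eq:ses} and Lemma \ref{lem:euler}. Its source is free of rank $v+k-1$. Hence $\Laz$ is bijective, $K_0(\coh(\partial X))$ is free, and $\rk K_0(X)=v$.

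For later use we note the following property.
\begin{enumerate}
\item[($*$)] The functionals $\chi(E,-)$, for $E$ perfect with proper support on $\partial X$, separate the elements of $K_0(\coh(\partial X))$.
\end{enumerate}
Indeed suppose that they all vanish on $e$. By adjunction and Lemma \ref{lem:euler}, $i_*e$ is torsion. So a nonzero multiple of $e$ has the form $\partial(\mu)$. Now take for $E$ the pushforward of $\Oscr$ along $\Spec\CC\to\partial X$, at a general point of a boundary divisor. Then $\chi(E,-)$ is, up to sign, the multiplicity along that divisor. Hence $\mu$ has no zeros or poles, so $\mu=0$ and $e=0$.

\subsubsection{The case $0\in P$, $\dim P=l<k$}
In suitable coordinates $D=D'\times(\CC^*)^{k-l}$, with $D'$ as in \S\ref{sec:step1}. Let $\partial X'$ be the mirror of $D'$. By the last claim of Theorem \ref{th:family} we may deform $\psi$ so that this is a product of graded Liouville manifolds. In particular $D$ is isomorphic to a Weinstein manifold. The K\"unneth theorem \cite[Theorem 1.5, Corollary 1.18]{GPS2} gives
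\[
\Dscr(\WF(D)_\CC)\cong\Dscr\bigl(\WF(D')_\CC\otimes\CC[\ZZ^{k-l}]\bigr)\cong D^b(\coh(\partial X'\times\mathbb G_m^{k-l})).
\]
The cocores of $D$ are products of cocores of $D'$ with a cotangent fiber, and they correspond to pullbacks from $\partial X'$. Pullback is bijective on $K_0(\coh(-))$. Also
\[
H^{k-1}(D,\ZZ)=H^{l-1}(D',\ZZ)\otimes H^{k-l}((\CC^*)^{k-l},\ZZ).
\]
So (2) and the bijectivity of $\Laz$ follow as before. Property ($*$) holds for $\partial X'\times\mathbb G_m^{k-l}$, as one sees using the complexes $E\boxtimes\Oscr_{1}$.

\subsubsection{The general case}
Choose $a_0\in A$. Then $D$ is also the zero set of $x^{-a_0}f_\alpha$, to which the previous cases apply. In particular $D$ is isomorphic to a Weinstein manifold, so $\Laz$ is defined and surjective. However, the equations $f_\alpha$ and $x^{-a_0}f_\alpha$ may give different gradings. Let $\Wscr$ and $\Wscr_0$ be the corresponding wrapped Fukaya categories over $\CC$.

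The two gradings differ by the even class $\pm2a_0\in H^1(D,\ZZ)$, and for both of them the parity of a degree is given by orientations. Let $K_1,\dots,K_n$ be a generating set of oriented cocores. They are disks, so they can be graded in both senses, compatibly with their orientations. The subcategories which they span in $\Wscr$ and in $\Wscr_0$ then agree as $\ZZ/2$-graded $A_\infty$-categories. By the previous cases the $c(K_j)$ generate $H^{k-1}(D,\ZZ)$.

Let $E\in\Dscr(\Wscr_0)$ be as in ($*$). It defines a module $K_j\mapsto\RHom(E,K_j)$ with finite dimensional total cohomology. After reducing degrees modulo $2$ this is also a module over the subcategory of $\Wscr$, and it extends to twisted complexes. Its Euler characteristic is a homomorphism $K_0(\Tw(\Wscr))\to\ZZ$ which sends $[K_j]$ to $\chi(E,K_j)$. By ($*$), a relation $\sum n_j[K_j]=0$ in $K_0(\Tw(\Wscr))$ therefore also holds in $K_0(\Tw(\Wscr_0))$. It follows that $\sum n_jc(K_j)=0$. So $\Laz$ is injective.

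The integral Lazarev map is surjective and $\Laz$ factors through it, so it is bijective too. Finally, parallel transport along a loop is a graded symplectomorphism $h$. By continuity it respects the orientations induced by gradings, so $c(h(K))=h_*c(K)$. This proves equivariance. \qed

\subsection{The Grothendieck group of $X$}
\begin{corollary}\label{cor:GKZ}
For every regular star-shaped triangulation there is an isomorphism of exact sequences
\[
\footnotesize
\begin{tikzcd}[column sep=small]
0\ar[r]&H^{k-1}(\TT,\ZZ)\ar[r]\ar[d]&H^{k-1}(D,\ZZ)\ar[r]\ar[d,"\Laz"]&H^k(\TT,D,\ZZ)\ar[r]\ar[d]&H^k(\TT,\ZZ)\ar[r]\ar[d]&0\\
0\ar[r]&X(T)\ar[r]&K_0(\coh(\partial X))\ar[r]&K_0(X)\ar[r]&\ZZ\ar[r]&0.
\end{tikzcd}
\]
\end{corollary}
\begin{proof}
The commutative middle square is constructed in the proof of \cite[Proposition 11.8]{SVdB}. Its right vertical arrow is the Lazarev map of the pair $(\TT,D)$, composed with HMS. That proof needs $X$ to be a scheme only to show that the two vertical arrows are bijective.

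The left one is bijective by Theorem \ref{th:K0}. The image of the right one contains $i_*K_0(\coh(\partial X))$ and the class of a cotangent fiber. By (H2) and Lemma \ref{lem:step} for $\sigma=0$, it is surjective. Its source is free of rank $v$, and $\rk K_0(X)=v$ by \S\ref{sec:step1}. So it is bijective. The outer arrows are the induced maps on kernels and cokernels.
\end{proof}

Thus, for stacks too, the action on $K_0(\coh(\partial X))$ extends to $K_0(X)$ as the Gauss--Manin monodromy of $H^k(\TT,D,\ZZ)$. For the relation of the latter with the GKZ system see \cite[Appendix B]{SVdB}.

\section{A symmetry which does not come from the SKMS}
From now on we are in the setting of \S\ref{sec:gor}. Let $v_1,\dots,v_4$ span $\RR^3$, with $\sum v_i=0$. Let $N\cong\ZZ^3$ be the lattice generated by the $v_i$ and $(v_1+2v_2+3v_3+4v_4)/5$. We take $Q=\conv(v_1,\dots,v_4)$, placed at height one in $N\times\ZZ$.

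The only lattice points of $Q$ are $0$ and the $v_i$. Indeed, a point of $Q$ has the form $\sum\lambda_iv_i$ with $\min\lambda_i=0$ and $\sum\lambda_i\le1$. If it lies in $N$ but not in $\sum\ZZ v_i$, then three of the $\lambda_i$ are distinct positive multiples of $1/5$, which is impossible. Let $A$ consist of these five points. Then $X$ is the total space of the canonical bundle of $[\PP^3/\mu_5]$, and $\hat A$ consists of all lattice points of $P$.

\begin{theorem}\label{th:new}
There is $\tau\in\pi_1(\Kscr_P^\infty)$ whose action on $D^b(\coh(\partial X))$ is not in the group generated by the shift and the action of $\pi_1(\Kscr_{\hat A})$.
\end{theorem}
\begin{proof}
Let $G\subset(\CC^*)^3$ be the group of order $5$ defined by $x^{v_i}=1$ for all $i$. It acts on each $D_\alpha$, $\alpha\in\CC^{\hat A}$. So on homology it commutes with the monodromy of $\pi_1(\Kscr_{\hat A})$. The shift acts on $K_0$ by $-1$. By Theorem \ref{th:K0} it suffices to find $\tau$ whose monodromy on $H_3(D,\QQ)$ does not commute with $G$.

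Put $W=\sum x^{v_i}$ and $g_c=W-c$. The proper faces of $Q$ are simplices without further lattice points, so they contribute no singular points. At a critical point of $W$ the $x^{v_i}$ are all equal to the same fourth root of unity. Hence $g_4$ has singular set $G\subset Y_Q=(\CC^*)^3$, and $g_c$ has none for $c\neq4$ close to $4$. Apply Theorem \ref{th:local} at $g_4$, with small neighbourhoods $U_\gamma$ of the points $\gamma\in G$. Take $g_{4+\epsilon}$ as base point, with $\epsilon>0$ small. Let $\tau$ be the image under $\iota$ of the loop which is $c=4+\epsilon e^{2\pi it}$ in the factor indexed by $1\in G$, and constant in the other factors.

The Hessian of $W$ at $1$ is $\sum v_i\otimes v_i$, which is nondegenerate. Choose holomorphic coordinates $u$ near $1$ with $W-4=u_1^2+u_2^2+u_3^2$. Define $\Gamma_t:S^2\times S^1\to\TT$ by
\[
(e,\zeta)\mapsto(u,w)=\Bigl(\sqrt\epsilon\,e^{\pi it}\sqrt{1+\zeta/2}\;e,\ \frac{2e^{-2\pi it}}{\epsilon\zeta}\Bigr).
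\]
It satisfies $w(W-4-\epsilon e^{2\pi it})=1$. As $\epsilon\to0$ we have $u\to 0$ and $w\to\infty$, so for small $\epsilon$ the cycle $\Gamma_t$ lies in $\phi^{-1}(U_1)$. It therefore lies in the member of our family at time $t$. In the same way $\gamma\Gamma_0$, for $\gamma\ne1$, lies in all members. Since $\Gamma_1$ is $\Gamma_0$ composed with the antipodal map of $S^2$, we get
\[
\tau[\Gamma_0]=-[\Gamma_0],\qquad\tau[\gamma\Gamma_0]=[\gamma\Gamma_0]\quad(\gamma\ne1).
\]
It remains to show that $[\Gamma_0]\neq0$ in $H_3(D,\QQ)$. The form $w\prod_{j\le 3}dx_j/x_j$ is holomorphic of top degree on $D$, so it is closed. Near $\Gamma_0$ it equals $h(u)\,du/(\sum u_j^2-\epsilon)$ with $h(0)\ne0$. Using polar coordinates and a residue, its integral over $\Gamma_0$ is $\pm4\pi^2i\sqrt\epsilon\,(h(0)+O(\sqrt\epsilon))\neq0$.
\end{proof}

\section{The kernel of the action}
\subsection{Dimension at least four}
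Let $\Delta\subset\RR^2$ be a lattice triangle which has an interior lattice point, and whose only boundary lattice points are its vertices. There are infinitely many such triangles, for example those with vertices $(1,0)$, $(0,1)$, $(-n,-n)$ for $n\ge1$. For $k=4$ put $Q=\Delta\times[0,1]$. For $k>4$ let $Q$ be the convex hull of this prism and $k-4$ new basis vectors. Let $A$ be the set of all lattice points of $Q$.

A regular triangulation of $\Delta$ using all lattice points is unimodular. It induces a regular subdivision of $\Delta\times[0,1]$ into prisms over unimodular triangles, and every triangulation of such a prism is unimodular. A regular refinement therefore defines a smooth variety $X$ of dimension $4$. For $k>4$ we take its product with $\mathbb A^{k-4}$.

\begin{theorem}\label{th:kernel}
For these $A$ the kernel of $\pi_1(\Kscr_A)\to\pi_1(\Kscr_P^\infty)$ contains a free group of infinite rank. In particular this group acts trivially on $\WF(D)$ and on $D^b(\coh(\partial X))$.
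\end{theorem}
\begin{proof}
First let $k=4$. Let $m_1,m_2,m_3$ be the monomials of the vertices of $\Delta$, let $z$ be the variable of the factor $[0,1]$, and let $F_{ij}$ be the three square faces of $Q$. Let $h$ be a small general linear combination of the monomials in the interior of $\Delta$. Let $\DD\subset\CC$ be a small disk around $1$. For $q\in\DD^3$ put
\[
g_q=z(m_1+m_2+m_3+h)-(q_1m_1+q_2m_2+q_3m_3).
\]
The proof has three steps.

\begin{enumerate}
\item \emph{The singular points.} The polynomial of the face $F_{ij}$ is
\[
m_i(z-q_i)+m_j(z-q_j).
\]
It has a singular point if and only if $q_i=q_j$. In that case it gives a single point $p_{ij}(q)\in Y_{F_{ij}}$, namely $z=q_i$, $m_i/m_j=-1$. By Lemma \ref{lem:nosing} below the other faces contribute nothing. So the part of $\DD^3$ outside $V(A)$ is the ordered configuration space $\Conf_3(\DD)$. Its fundamental group is the pure braid group $PB_3$.

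\item \emph{The commutator subgroup of $PB_3$ maps trivially to $\pi_1(\Kscr_P^\infty)$.} At $q^0=(1,1,1)$ there are three singular points. They are distinct, since they lie in different orbits. Apply Theorem \ref{th:local} with neighbourhoods $U_{ij}$ of these points. Shrink $\DD$ so that $g_q\in B$ for all $q\in\DD^3$, and so that $p_{ij}(q)\in U_{ij}$ whenever it is defined. Then $g_q\in B_{ij}$ as soon as $q_i\neq q_j$. So the inclusion of $\Conf_3(\DD)$ factors as
\[
\Conf_3(\DD)\longrightarrow\prod_{i<j}\bigl(\DD^3-\{q_i=q_j\}\bigr)\xrightarrow{\ \iota\ }\Uscr_P .
\]
The middle space has abelian fundamental group $\ZZ^3$, which proves the claim.

\item \emph{The commutator subgroup of $PB_3$ injects into $\pi_1(\Kscr_A)$.} For any $\alpha\in\CC^A-V(A)$, write the part of $g_\alpha$ supported on the vertices of $Q$ as $\sum_ib_im_i(z-q_i)$. The $b_i$ are nonzero. The $q_i$ are distinct, by the computation in (1). The torus $\TT$ rescales all $q_i$ by the same factor, so we obtain a map
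\[
\Kscr_A\to\CC-\{0,1\}:\alpha\mapsto\frac{q_1-q_3}{q_2-q_3}.
\]
On $\Conf_3(\DD)\simeq\Conf_3(\CC)\cong\CC\times\CC^*\times(\CC-\{0,1\})$ it is the projection on the last factor. Writing $F_2$ for the free group of rank two, the composition $PB_3\to\pi_1(\Kscr_A)\to F_2$ is therefore the projection $\ZZ\times F_2\to F_2$. This is injective on $[PB_3,PB_3]=[F_2,F_2]$, which is free of infinite rank.
\end{enumerate}

For $k>4$ we add the sum of the new variables to $g_q$. A face containing one of the new vertices has no singular points, since the derivative with respect to that variable is $1$. The rest of the argument is unchanged. The last claim follows from Theorem \ref{th:action}.
\end{proof}

\begin{lemma}\label{lem:nosing}
Let $k=4$ and let $q$ be close to $(1,1,1)$. If $F$ is a face of $Q$ other than the $F_{ij}$, then $g_q^F$ has no singular points.
\end{lemma}
\begin{proof}
For the vertices, the edges and the bottom triangle, $g_q^F$ is a nonzero polynomial with affinely independent exponents, so the claim is clear. For the top triangle and its faces the same holds when $h=0$. As $V(-)$ is closed, the claim for the top triangle persists for small $h$.

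It remains to treat $F=Q$. Write $g_q=zg_1-g_{0,q}$. At a singular point we would have $g_1=g_{0,q}=0$ and $z\,dg_1=dg_{0,q}$. We view $g_1$ and $g_{0,q}$ as sections of the ample line bundle on the projective toric surface of $\Delta$. They do not vanish at the fixed points. It is enough to show that they vanish transversally to each other. This is an open condition, so we may assume $q=(1,1,1)$.

The curve $C=\{m_1+m_2+m_3=0\}$ is smooth and meets each boundary curve transversally in one point. On $C$ we have $g_1=h$, so we must show that $h$ has simple zeros on $C$. The interior monomials have no zeros in the torus. Moreover each edge of $\Delta$ has an interior lattice point at lattice distance one, namely the third vertex of the adjacent triangle in a unimodular triangulation. So the base divisor of the linear system which these monomials span on $C$ consists of the three boundary points, each with multiplicity one. By Bertini's theorem its general member is reduced.
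\end{proof}

\begin{remark}
The interior point is essential. For $h=0$ and $q=(1,1,1)$ the polynomial $(z-1)(m_1+m_2+m_3)$ is singular along a curve which connects the three points $p_{ij}$. Theorem \ref{th:local} then gives no information.
\end{remark}

\subsection{Dimension two}
For comparison we record a consequence of known results on surfaces.

\begin{proposition}\label{prop:surface}
If $k=2$ and $X$ is a scheme, then $\pi_1(\Kscr_A)$ acts faithfully on $D^b(\coh(\partial X))$.
\end{proposition}
\begin{proof}
We may assume $A=\{0,\dots,n\}\times\{1\}$. Then $D$ is the complement of $n$ points in $\CC^*$, and $\Kscr_A$ is the stack of such configurations up to scaling. So parallel transport identifies $\pi_1(\Kscr_A)$ with the group of mapping classes of $D$ which fix the punctures $0$ and $\infty$.

Arcs which are isomorphic in the wrapped Fukaya category are isotopic \cite[Theorem 4.3]{HKK}. An element of the kernel therefore preserves, up to isotopy, each arc of a chain running from $0$ to $\infty$ through all punctures. It also preserves their orientations, because it fixes $0$. The complement of the chain is a disk, so the mapping class is trivial.
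\end{proof}

\section{Remarks on lifts of the action to $X$}
In this section $X$ is a scheme of dimension $k\ge2$, and $i:\partial X\to X$ is the inclusion. Functors are considered in $\Ho_\CC(A_\infty)$.

\begin{corollary}\label{cor:lift}
There is at most one action of $\pi_1(\Kscr_A)$ on $D^b(\coh(X))$ such that $\gamma\circ i_*\cong i_*\circ\gamma$ for all $\gamma$. Its kernel contains the kernel of the action on $D^b(\coh(\partial X))$. For $X$ as in Theorem \ref{th:kernel} it is not faithful.
\end{corollary}

This is immediate from the following lemma.

\begin{lemma}
An autoequivalence $\Phi$ of $D^b(\coh(X))$ with $\Phi\circ i_*\cong i_*$ is isomorphic to the identity.
\end{lemma}
\begin{proof}
$\Phi$ acts on $R=\Oscr(X)=HH^0(X)$, and it is semilinear for this automorphism. For $x\in\partial X$ we have $\Phi(\Oscr_x)\cong\Oscr_x$. So the induced automorphism of $\Spec R$ fixes the complement of $T$ pointwise, and hence permutes the points of $T$. Since $X\to\Spec R$ is an isomorphism over $T$, the object $\Phi(\Oscr_x)$ for $x\in T$ is supported at a single point $x'\in T$, and $x\mapsto x'$ is bijective. This object has endomorphism ring $\CC$ and no negative self-extensions. So it is a shift of $\Oscr_{x'}$ \cite[Lemma 4.5]{Huy}.

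It follows that all derived fibers of $\Phi(\Oscr_X)$ are one-dimensional. So $\Phi(\Oscr_X)$ is a shifted line bundle. By looking at a point of $\partial X$ we see that the shift is zero. Hence $\Phi$ permutes the sheaves $\Oscr_x$ without shifts. A complex $E$ lies in $D^{\le0}$ if and only if $\Hom(E,\Oscr_x[j])=0$ for all $x$ and all $j<0$. So $\Phi$ preserves the standard t-structure, and it is the derived functor of an autoequivalence of $\coh(X)$. By Gabriel's theorem (see \cite{CG}) we have $\Phi\cong h_*(L\otimes-)$, for an automorphism $h$ and a line bundle $L$.

The automorphism $h$ fixes $\partial X$ pointwise. On $T$ it is a translation composed with a group automorphism. The latter is trivial, since $h$ preserves the orders of all characters along the boundary divisors. The translation lies in the stabilizer of each boundary divisor. For two rays of a smooth cone these stabilizers intersect trivially, so $h$ is the identity.

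Finally $L|_{\partial X}$ is trivial. So $L$ has degree zero on all complete invariant curves. Since the fan has convex support, the support function of $L$ is linear, and $L$ is trivial.
\end{proof}

\begin{thebibliography}{ADKY}
\bibitem[Abo]{Abo} M.~Abouzaid, \emph{Homogeneous coordinate rings and mirror symmetry for toric varieties}, Geom. Topol. \textbf{10} (2006).
\bibitem[ADKY]{ADKY} D.~Auroux, S.~K. Donaldson, L.~Katzarkov and M.~Yotov, \emph{Fundamental groups of complements of plane curves and symplectic invariants}, Topology \textbf{43} (2004).
\bibitem[BHH]{BHH} M.~Barbieri, A.~Hanlon and J.~Hicks, \emph{Monodromy action of mirror stops for toric Calabi--Yau surfaces}, arXiv:2604.27615.
\bibitem[BH]{BH} L.~Borisov and R.~P. Horja, \emph{Applications of homological mirror symmetry to hypergeometric systems: duality conjectures}, Adv. Math. \textbf{271} (2015).
\bibitem[CG]{CG} J.~Calabrese and M.~Groechenig, \emph{Moduli problems in abelian categories and the reconstruction theorem}, Algebr. Geom. \textbf{2} (2015).
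\bibitem[CT]{CT} J.~Carlson and D.~Toledo, \emph{Discriminant complements and kernels of monodromy representations}, Duke Math. J. \textbf{97} (1999).
\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.
\bibitem[Don]{Don} S.~K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996).
\bibitem[DS]{DS} W.~Donovan and E.~Segal, \emph{Mixed braid group actions from deformations of surface singularities}, Comm. Math. Phys. \textbf{335} (2015).
\bibitem[GS1]{GS1} B.~Gammage and V.~Shende, \emph{Mirror symmetry for very affine hypersurfaces}, Acta Math. \textbf{229} (2022).
\bibitem[GS2]{GS2} B.~Gammage and V.~Shende, \emph{Homological mirror symmetry at large volume}, arXiv:2104.11129.
\bibitem[GPS2]{GPS2} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. \textbf{37} (2024).
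\bibitem[GPS3]{GPS3} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. \textbf{199} (2024).
\bibitem[HKK]{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES \textbf{126} (2017).
\bibitem[HH]{HH} A.~Hanlon and J.~Hicks, \emph{Aspects of functoriality in homological mirror symmetry for toric varieties}, Adv. Math. \textbf{401} (2022).
\bibitem[HW]{HW} Y.~Hirano and M.~Wemyss, \emph{Faithful actions from hyperplane arrangements}, Geom. Topol. \textbf{22} (2018).
\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.
\bibitem[IUU]{IUU} A.~Ishii, K.~Ueda and H.~Uehara, \emph{Stability conditions on $A_n$-singularities}, J. Differential Geom. \textbf{84} (2010).
\bibitem[Kuw]{Kuw} T.~Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. \textbf{169} (2020).
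\bibitem[Laz]{Laz} O.~Lazarev, \emph{Geometric and algebraic presentations of Weinstein domains}, arXiv:1910.01101.
\bibitem[Nee]{Nee} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992).
\bibitem[Sal]{Sal} N.~Salter, \emph{Topological monodromy kernels for fundamental groups of discriminant complements}, arXiv:2410.05195.
\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001).
\bibitem[SVdB]{SVdB} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{HMS symmetries of toric boundary divisors}, arXiv:2403.15660.
\bibitem[Tho]{Tho} R.~W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997).
\bibitem[Zho]{Zhou} P.~Zhou, \emph{Lagrangian skeleta of hypersurfaces in $(\CC^*)^n$}, Selecta Math. \textbf{26} (2020).
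\end{thebibliography}
\end{document}
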